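\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Blow-up at nonzero energy]{Exceptional points and blow-up for the Novikov--Veselov equation at nonzero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-time blow-up is proved for the Novikov--Veselov equation at every energy $E$, for an open set of smooth, compactly supported initial data. For $E\neq0$ such blow-up had been observed numerically. The solution breaks down, in both directions of time, whenever the Faddeev determinant of the initial potential changes sign. At negative energy this identifies the threshold. The solution is global if the spectrum of the initial Schr\"odinger operator lies above $E$, and it blows up for an open dense set of the remaining data.
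\end{abstract}
\maketitle

\section{Introduction}

\noindent
The subject of this paper is singularity formation for the Novikov--Veselov (NV) equation at energy $E\in\R$,
\begin{equation}\label{eq:NV}
q_t=\partial^3q+\dbar^3q-\tfrac34\partial\big((q-E)u\big)-\tfrac34\dbar\big((q-E)\overline u\big),\qquad \dbar u=\partial q .
\end{equation}
Here $q$ is a real function on $\R^2=\C$ and $u$ is its Beurling transform. We prove that smooth, localized solutions can blow up in finite time at every energy, and for $E<0$ we find the threshold at which this begins. We know of no earlier proof of blow-up from smooth decaying data when $E\ne0$.

Our criterion is stated in terms of the initial potential. Put
\[
\eps=-E/4,\qquad \ell(k,x)=kx+\eps\overline x/k,\qquad \Omega=\{k\in\C:|k|^2>|\eps|\},
\]
so that $(-\Delta-E)e^{\ell(k,\cdot)}=0$. Faddeev's Green's function for $-\Delta-E$ is
\begin{equation}\label{eq:G}
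G_k(x)=\frac1{2\pi}\re\int_k^\infty e^{\ell(\zeta,x)}\frac{d\zeta}{\zeta},
\end{equation}
where the path avoids $0$ and ends in a ray on which $\re(\zeta x)\to-\infty$. We fix an open disc $B\subset\C$, and also write $G_k$ for the convolution operator on $L^2(B)$.

\begin{definition}
The \emph{Faddeev determinant} of a real potential $q_0\in C_0^\infty(B)$ is the regularized determinant
\[
D(k)={\det}_2(I+q_0G_k).
\]
Its zeros in $\Omega$ are the \emph{exceptional points}. We say that $q_0$ is \emph{of indefinite type} at energy $E$ if $D(k)<0$ for some $k\in\Omega$.
\end{definition}

\noindent
The function $D$ is real and tends to $1$ at infinity. Thus $q_0$ is of indefinite type exactly when $D$ changes sign.

Equation \eqref{eq:NV} goes back to Manakov \cite{Manakov} and to Veselov and Novikov \cite{VN}. It is locally well posed in Sobolev spaces, by Kazeykina and Mu\~noz \cite{KM1,KM2} for $E\neq0$ and by Angelopoulos \cite{Ang} for $E=0$; see also \cite{CCR}. We use this theory in the following form. Each real $q_0\in H^\infty=\bigcap_sH^s(\R^2)$ has a unique maximal solution $q\in C((-T_-,T_+);H^\infty)$, and if $T_+<\infty$, then $\|q(t)\|_{H^s}$ is unbounded as $t\uparrow T_+$ for large $s$. We say that the solution \emph{blows up} if $T_+$ and $T_-$ are both finite.

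Inverse scattering produces global solutions when the scattering data are regular, and small if $E>0$. We refer to \cite{GN88,Novikov,Kaz} and to the survey \cite{Grinevich}. Grinevich and S.~P.~Novikov \cite{GN88} showed that, for $E<0$, regular scattering data force $E$ to lie below the spectrum. Lakshtanov, R.~Novikov and Vainberg \cite{LNV} developed an inverse problem at positive energy that allows exceptional points. It does not decide whether these points make the solution singular. Kazeykina and Klein \cite{KK} observed blow-up numerically when $|E|$ is not too large. At zero energy, Taimanov and Tsarev \cite{TT} constructed rational solutions that blow up, while solutions with $-\Delta+q_0\ge0$ are global \cite{MP,NPT}.

Our starting point is the work of Music, Perry and Siltanen \cite{MPS} on the zero-energy scattering transform. They split $G_k$ into a fixed kernel, a smooth term, and a rank-one term of size $\log|k|$. For a radial perturbation of a potential of conductivity type, this reduces the exceptional set to the zeros of one real function, which changes sign across a circle. We show that such a change of sign is incompatible with global existence, at any energy.

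\begin{theorem}\label{thm:main}
Let $E\in\R$. If $q_0$ is of indefinite type at energy $E$, then the solution of \eqref{eq:NV} with initial value $q_0$ blows up. The potentials of indefinite type form an open subset of $C_0^\infty(B)$, and it is dense in the set of potentials that have an exceptional point.
\end{theorem}

At negative energy the criterion can be read from the spectrum.

\begin{theorem}\label{thm:neg}
Let $E<0$, let $q_0\in C_0^\infty(B)$ be real, and let $E_0$ be the bottom of the spectrum of $-\Delta+q_0$.
\newline(1) If $E_0>E$, the solution is global, and each of its spatial derivatives is bounded on $\R^2\times\R$.
\newline(2) If $E$ is not an eigenvalue and the number of eigenvalues below $E$, counted with multiplicity, is odd, the solution blows up.
\newline(3) The solution blows up for all $q_0$ in an open dense subset of $\{q_0:E_0\le E\}$.
\end{theorem}

The a priori bound behind (1) is essentially that of \cite{GN88}. We add that $E_0>E$ excludes exceptional points, and we work with Sobolev solutions. Parts (2) and (3) show that the hypothesis of (1) is sharp.

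The exceptional circles of \cite{MPS} supply examples at energies of either sign. Let $\psi_c>0$ be smooth with $\psi_c-1\in C_0^\infty(B)$, so that $q_c=\Delta\psi_c/\psi_c$ is of conductivity type. Let $w\in C_0^\infty(B)$ be real with $\kappa:=\int w\psi_c^2>0$. No symmetry is assumed.

\begin{theorem}\label{thm:small}
Let $c>4\pi/\kappa$. For all sufficiently small $\lambda<0$ and all $E$ with $|E|\le e^{c/\lambda}$, the potential $q_c+\lambda w$ is of indefinite type. Consequently, for every $E\in\R$ there are data in $C_0^\infty(B)$ of arbitrarily small $L^1$ norm whose solutions blow up.
\end{theorem}

The paper \cite{MPS} does not consider $E\ne0$. It does contain a conjecture on blow-up at $E=0$, and Theorem \ref{thm:small} confirms that conjecture for these particular data as a by-product.

Here is an outline of the proof of Theorem \ref{thm:main}. To each point $z$ and time $T>0$ we attach an explicit skew-symmetric $2\times2$ matrix $\cK$ of operators on $L^2(B)$. If the solution exists up to time $T$, then
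\[
J+q_0\cK,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
is invertible. No bound on the solution is needed for this. As $T\to\infty$ along a ray $z=Tv(k)$, the Pfaffian associated with this operator takes the sign of $D(k)$. A nonvanishing Pfaffian cannot change sign, so neither can $D$.

Several ingredients are borrowed. Pfaffians and the kernel $(\zeta-\xi)/(\zeta+\xi)$ belong to the theory of the BKP hierarchy \cite{DJKM} and of iterated Moutard transformations \cite{AN}, and Lemma \ref{lem:vanish} rests on a form of the bilinear identity of \cite{DJKM}. The device of using Faddeev's solutions only for large $|k|$ comes from \cite{LNV}. A parity test for the existence of exceptional points appears in \cite{LV}.

In \S\ref{sec:prelim} we collect facts about $G_k$ and the linear flow associated with \eqref{eq:NV}. Theorem \ref{thm:main} is proved in \S\ref{sec:sing}, and Theorems \ref{thm:neg} and \ref{thm:small} in \S\ref{sec:ex}. Open questions are listed in \S\ref{sec:disc}. Two auxiliary lemmas are proved in the appendices.

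\section{Preliminaries}\label{sec:prelim}

\noindent
We begin with the Green's function. The residue at $0$ of the integrand in \eqref{eq:G} is $\sum_n\eps^n|x|^{2n}/n!^2$, which is real. Hence $G_k$ does not depend on the path, and it is defined for every $k\ne0$. It solves $(-\Delta-E)G_k=0$ for $x\neq0$ and equals $-\frac1{2\pi}\log|x|+O(1)$ near $0$, so it is a fundamental solution. Also
\begin{equation}\label{eq:dG}
G_k(-x)=G_{-k}(x),\qquad d_kG_k(x)=-\frac1{2\pi}\re\Big(e^{\ell(k,x)}\frac{dk}k\Big).
\end{equation}

Given $k$ and $x\neq0$, there is a unit complex number $e$ with $\re(ex)\le-|x|/\sqrt2$ that makes an angle at least $\pi/4$ with $-k$. We call $\zeta=k+se$, $s\ge0$, a \emph{descent ray} for $x$. On it $|\zeta|\ge|k|/\sqrt2$ and $|\zeta|\ge c(|k|+s)$. If $|k|^2\ge10|\eps|$, differentiation in $s$ gives
\begin{equation}\label{eq:ray}
|e^{\ell(\zeta,x)}|\le e^{-s|x|/2}|e^{\ell(k,x)}|,
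\end{equation}
and therefore
\begin{equation}\label{eq:Gbound}
|G_k(x)|\le C_\delta|kx|^{-\delta}|e^{\ell(k,x)}|,\qquad0<\delta\le1 .
\end{equation}

The operator $G_k$ on $L^2(B)$ is real and Hilbert--Schmidt. It depends real-analytically on $k$, and its transpose is $G_{-k}$. So $D$ is real-analytic and $D(-k)=D(k)$. (For the properties of ${\det}_2$ see \cite[Chapter 9]{Simon}.) Conjugating by $e^{\ell(k,\cdot)}$ and using \eqref{eq:Gbound} with $\delta=1/2$, we see that $D(k)\to1$ as $k\to\infty$. When $D(k)\ne0$, the complex geometric optics (CGO) solution $\psi(\cdot,k)$ is defined on the plane by
\[
\psi+G_k*(q_0\psi)=e^{\ell(k,\cdot)} .
\]

Next, let $q\in C([0,T];H^\infty)$ solve \eqref{eq:NV} with $q(0)=q_0\in C_0^\infty(B)$, and set
\[
L=-\Delta+q-E,\qquad A=\partial^3+\dbar^3-\tfrac34u\partial-\tfrac34\overline u\dbar .
\]
Using $\dbar u=\partial q$, one computes
\[
L\big(\partial^3-\tfrac34u\partial\big)=\big(\partial^3-\tfrac34\partial\circ u\big)L-\partial^3q+\tfrac34\partial\big((q-E)u\big).
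\]
Adding the complex conjugate gives Manakov's identity
\begin{equation}\label{eq:Lax}
q_t+LA=\widetilde AL,\qquad \widetilde A=\partial^3+\dbar^3-\tfrac34\partial\circ u-\tfrac34\dbar\circ\overline u .
\end{equation}
For $M>0$, let $\cX^j$ be the Banach space of $C^j$ functions whose derivatives of order at most $j$ are $O(e^{M|x|})$. On solutions of this growth, the flow of $A$ is an ordinary differential equation.

\begin{lemma}\label{lem:flow}
If $P_0\in\cX^0$ and $L(0)P_0=0$, there is a unique $P\in C^1([0,T];\cX^0)$ with $LP=0$, $P_t=AP$ and $P(0)=P_0$. The linear map $U(t):P_0\mapsto P(t)$ is bounded into every $\cX^j$ and commutes with complex conjugation.
\end{lemma}

\begin{proof}
Fix $M'>M$, and put
\[
R=(M'^2-\Delta)^{-1},\qquad S=R(M'^2+E-q),\qquad S'=(M'^2+E-q)R .
\]
These operators map $\cX^j$ to $\cX^{j+1}$, and $I-S=RL$, $LS=S'L$. A solution of $LP=0$ in $\cX^0$ satisfies $P=SP$, so it lies in every $\cX^j$. The function we seek must therefore solve $P_t=AS^3P$. This equation has a unique solution in each $\cX^j$, because $AS^3$ is bounded there and continuous in $t$. For that solution, \eqref{eq:Lax} shows that $Y=LP$ satisfies
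\[
Y_t=q_t(I-S^3)P+\widetilde ALS^3P=q_t(I+S+S^2)RY+\widetilde AS'^3Y .
\]
The right side is bounded on $\cX^0$ and $Y(0)=0$. Hence $Y=0$, $P=S^3P$ and $P_t=AP$. Finally, $A$ and $S$ are real.
\end{proof}

By \eqref{eq:dG} and \eqref{eq:Gbound}, the map $k\mapsto\psi(\cdot,k)$ is $C^1$ with values in $\cX^0$ near any compact set on which $D\neq0$, provided $M$ is large. We put
\[
\psi(\cdot,k,t)=U(t)\psi(\cdot,k),\qquad \omega(k)=k^3+\eps^3k^{-3}.
\]
The following facts are of a standard kind. They are proved in Appendix \ref{app:cgo}.

\begin{lemma}\label{lem:cgo}
There is $K>0$, with $K^2\ge10|\eps|$, such that the following hold for $|k|\ge K$ and $0\le t\le T$.
\newline(a) If $L(t)P=0$ and $e^{-\ell(k,\cdot)}P$ tends to zero at infinity, then $P=0$.
\newline(b) $D(k)\neq0$ and $\psi(x,k,t)=e^{\ell(k,x)+t\omega(k)}\mu(x,k,t)$, where $|\partial_x^\alpha(\mu-1)|\le C_\alpha/|k|$ for every $\alpha$, uniformly in $x$ and $t$.
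\end{lemma}

We also need a homotopy invariant, which is treated in Appendix \ref{app:pf}.

\begin{lemma}\label{lem:pf}
Let $\cK_s$, $0\le s\le1$, be a norm-continuous family of compact skew-symmetric operators on $L^2(B;\R)^2$ such that each $J+q_0\cK_s$ is invertible. Suppose that
\[
\cK_j=\begin{pmatrix}0&A_j\\-A_j^{\mathsf T}&0\end{pmatrix},\qquad j=0,1,
\]
with $A_j$ Hilbert--Schmidt. Then ${\det}_2(I+q_0A_0)$ and ${\det}_2(I+q_0A_1)$ have the same sign.
\end{lemma}

\section{Singularities of solutions and the Faddeev determinant}\label{sec:sing}

\noindent
For $z\in\C$ and $T>0$ we use the odd phase function
\[
\theta(k)=\ell(k,z)+T\omega(k).
\]
The first lemma is the point at which the existence of the solution is used.

\begin{lemma}\label{lem:vanish}
Suppose that the solution exists on $[0,T]$. Let $f$ be continuous on $\{|k|\ge K\}$, and assume that
\newline(i) for each $x$, the form $\re\big(f(k)\psi(x,-k)\,dk/k\big)$ is exact there;
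\newline(ii) $f(k)=e^{\theta(k)}\big(i\beta+O(1/|k|)\big)$ for some real $\beta$.
\newline Then $f(k)=0$ for large $|k|$.
\end{lemma}

\begin{proof}
By (i), the integral of the form over a closed curve vanishes as an element of $\cX^0$. Applying $U(T)$, we find that
\[
\eta_x=\re\Big(f(k)\psi(x,-k,T)\frac{dk}k\Big)
\]
is exact for every $x$. By (ii) and Lemma \ref{lem:cgo}(b),
\[
f(k)\psi(x,-k,T)=e^{\ell(k,z-x)}\big(i\beta+O(1/|k|)\big)
\]
uniformly in $x$. The integral of $\eta_z$ over a large circle tends to $-2\pi\beta$, so $\beta=0$.

For $|k|\ge2K$ and $x\ne z$, define $\Gamma(x,k)=\int_k^\infty\eta_x$, integrating along a descent ray for $z-x$. By exactness, any other ray in $\{|\zeta|\ge K\}$ on which $\re(\zeta(z-x))\to-\infty$ gives the same value. So one ray can be used for all points near a given $x$, and $L(T)\Gamma=0$ for $x\neq z$. By \eqref{eq:ray},
\[
|\Gamma(x,k)|\le C|e^{\ell(k,z-x)}|\int_0^\infty\frac{e^{-s|z-x|/2}}{(|k|+s)^2}\,ds .
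\]
Thus $\Gamma$ is bounded near $x=z$, and the singularity there is removable. Moreover $e^{-\ell(-k,x)}\Gamma\to0$ as $x\to\infty$. Lemma \ref{lem:cgo}(a) gives $\Gamma=0$. Since $d_k\Gamma=-\eta_x$, we get $f(k)\psi(x,-k,T)=0$, and the second factor is nonzero for large $|k|$.
\end{proof}

We now define $\cK$. For $j=1,2,3$, let $V_j$ be the ray $\arg\zeta=(2j-1)\pi/3$, on which $e^\theta$ decays. Let $\Sigma_j$ be the open sector of angle $2\pi/3$ bisected by $V_j$. The three sectors are separated by the rays $-V_j$.

Consider oriented polygonal paths $\gamma_1,\gamma_2$ in $\Omega$ with finitely many edges, the first and last of which are half-lines in $V_1\cup V_2\cup V_3$. We write $-\gamma_a$ for the oriented image of $\gamma_a$ under $\zeta\mapsto-\zeta$. We require that, for all $a$ and $b$, the paths $\gamma_b$ and $-\gamma_a$ meet only in transversal crossings away from the vertices. At such a crossing $p$, put $s_p=1$ if $\gamma_b$ passes from the right of $-\gamma_a$ to its left, and $s_p=-1$ otherwise. Then $-p$ is a crossing of $\gamma_a$ with $-\gamma_b$, of the opposite sign. So the sums of the signs form a skew-symmetric matrix. We call the pair \emph{admissible} if this matrix is $J$:
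\[
\sum_{p\in\gamma_b\cap(-\gamma_a)}s_p=J_{ba}.
\]

Let $\alpha_y(\zeta)=e^{\theta(\zeta)-\ell(\zeta,y)}d\zeta/\zeta$. For an admissible pair, $\cK$ is the operator on $L^2(B;\R)^2$ with kernel
\begin{multline}\label{eq:K}
\cK_{ba}(y,y')=\sum_{p\in\gamma_b\cap(-\gamma_a)}s_p\,G_{-p}(y-y')\\
+\frac1{8\pi^2}\im\int_{\zeta\in\gamma_b}\int_{\xi\in\gamma_a}\alpha_y(\zeta)\left[\frac{\zeta-\xi}{\zeta+\xi}\,\alpha_{y'}(\xi)+\frac{\zeta\overline\xi-\eps}{\zeta\overline\xi+\eps}\,\overline{\alpha_{y'}(\xi)}\right].
\end{multline}
The double integral converges absolutely, since the crossings are transversal and $|\zeta\xi|>|\eps|$. Interchange $(b,y,\zeta)$ with $(a,y',\xi)$. The sum changes sign by \eqref{eq:dG}, the first term of the integral changes sign, and the second is conjugated. Hence $\cK$ is a skew-symmetric Hilbert--Schmidt operator.

\begin{lemma}\label{lem:inv}
If the solution exists on $[0,T]$, then $J+q_0\cK$ is invertible for every $z$ and every admissible pair.
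\end{lemma}

\begin{proof}
By the Fredholm alternative it suffices to show that $Jg+q_0\cK g=0$ implies $g=0$. From $g=(g_1,g_2)$ we build a function $f$ to which Lemma \ref{lem:vanish} applies. For $h\in L^2(B)$ write $\widehat h(\zeta)=\int_Bh(y)e^{\ell(\zeta,y)}dy$.

\emph{Step 1: a holomorphic function.} Put $\phi_a(\xi)=e^{\theta(\xi)}\widehat g_a(-\xi)\,d\xi/\xi$ and
\[
m(\zeta)=\frac1{4\pi i}\sum_a\int_{\gamma_a}\left[\frac{\zeta-\xi}{\zeta+\xi}\,\phi_a(\xi)+\frac{\zeta\overline\xi-\eps}{\zeta\overline\xi+\eps}\,\overline{\phi_a(\xi)}\right].
\]
This function is holomorphic in a neighborhood of $\overline\Omega$, off the paths $-\gamma_a$. By Plemelj's formula it jumps by $-e^{-\theta}\widehat g_a$ from the right of $-\gamma_a$ to its left. Both fractions tend to $1$ as $\zeta\to\infty$, and $\phi_a$ is holomorphic and rapidly decreasing in sectors about the $V_j$. Therefore
\begin{equation}\label{eq:m}
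m(\zeta)=i\beta+O(1/|\zeta|),\qquad\beta\in\R .
\end{equation}
The estimate is uniform up to the cuts, as one sees by deforming $\gamma_a$ near $-\zeta$.

Let $n_a$ be the locally constant function on $\C\setminus(-\gamma_a)$ that increases by $1$ from the right of $-\gamma_a$ to its left and vanishes far out in $\Sigma_1$. Put
\[
N(\zeta)=\sum_an_a(\zeta)g_a,\qquad F=e^\theta m+\sum_an_a\widehat g_a .
\]
The jumps cancel, so $F$ is holomorphic near $\overline\Omega$. Far out in $\Sigma_j$, $N(\zeta)$ equals a fixed function $N_j$, and $N_1=0$.

If $\eps\ne0$, then near $\partial\Omega$ the substitution $\zeta\mapsto\eps/\overline\zeta$ takes each of $m$, $\theta$, $\widehat g_a$ and $\ell(\cdot,y)$ to its complex conjugate. On $\partial\Omega$ this substitution is $\zeta\mapsto\pm\zeta$. So the mean of $Fe^{-\ell(\cdot,y)}$ over $\partial\Omega$ is real. If $\eps=0$, then $m(0)$ and $F(0)$ are real. In either case there is, for each $y\in\C$, a single-valued real function $\Xi(\cdot,y)$ on $\Omega$ with
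\[
d_\zeta\Xi=\frac1{2\pi}\re\Big(F(\zeta)e^{-\ell(\zeta,y)}\frac{d\zeta}\zeta\Big).
\]
We normalize it to tend to $0$ along $V_1$, where $F=e^\theta m$ eventually.

\emph{Step 2: use of the equation for $g$.} For $y\in B$ let $Z=\Xi+G_{-\zeta}N(\zeta)$. By \eqref{eq:dG},
\[
d_\zeta Z=\frac1{2\pi}\re(m\,\alpha_y)
\]
off the cuts, and $Z$ jumps by $G_{-p}g_a$ at a point $p$ of $-\gamma_a$. Thus $Z$ has a limit $C_j(y)$ along $V_j$, and $C_1=0$. By \eqref{eq:K} and Fubini's theorem, the total increment of $Z$ along $\gamma_b$ is $(\cK g)_b$. The total increment of $N$ is $(Jg)_b$. So $N+q_0Z$ has the same limit at both ends of $\gamma_b$.

Row $b$ of $J$ is the difference of the values of $(n_1,n_2)$ at the two ends of $\gamma_b$. As $J$ is invertible, $\gamma_1$ and $\gamma_2$ join two different pairs of distinct rays, and hence connect all three. It follows that
\begin{equation}\label{eq:NC}
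N_j+q_0C_j=0,\qquad j=1,2,3.
\end{equation}

We claim that, for large $\zeta\in\Sigma_j$ and uniformly in $y\in B$,
\begin{equation}\label{eq:Z}
Z(\zeta,y)-C_j(y)=O\big(|\zeta|^{-3/2}\,|e^{\theta(\zeta)-\ell(\zeta,y)}|\big).
\end{equation}
Integrate $dZ$ from $\zeta$ to $V_j$ along the circle of radius $r=|\zeta|$, and then outward along $V_j$. After turning through an angle $\delta$ on the circle, the real part of $\theta-\ell(\cdot,y)$ has changed by at most
\[
-cr^3\delta^2+Cr\delta\le1-\tfrac12cr^3\delta^2 .
\]
On $V_j$ it decreases at a rate at least $cr^2$. Since $m$ is bounded, the two pieces contribute factors $O(r^{-3/2})$ and $O(r^{-3})$. This proves \eqref{eq:Z}.

\emph{Step 3: the function $f$.} For $|\zeta|\ge K$ define the real function $X(\zeta,\cdot)$ on the plane, and the number $f(\zeta)$, by
\[
X+G_{-\zeta}*(q_0X)=\Xi,\qquad f(\zeta)=F(\zeta)+\widehat{q_0X}(\zeta).
\]
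Differentiating the first equation and using \eqref{eq:dG}, we obtain
\[
dX+G_{-\zeta}*(q_0\,dX)=\frac1{2\pi}\re\Big(f(\zeta)e^{\ell(-\zeta,\cdot)}\frac{d\zeta}\zeta\Big).
\]
The operator on the left is real, so
\begin{equation}\label{eq:dX}
dX=\frac1{2\pi}\re\Big(f(\zeta)\psi(\cdot,-\zeta)\frac{d\zeta}\zeta\Big).
\end{equation}
This is hypothesis (i) of Lemma \ref{lem:vanish}.

For large $\zeta\in\Sigma_j$, \eqref{eq:NC} gives $(I+G_{-\zeta}q_0)(X-C_j)=Z-C_j$ on $B$. By \eqref{eq:Gbound} and a Neumann series, $X-C_j$ also obeys the bound \eqref{eq:Z}. Using \eqref{eq:NC} once more,
\[
f=e^\theta m+\widehat{N_j}+\widehat{q_0C_j}+\big(q_0(X-C_j)\big)^{\wedge}=e^\theta\big(m+O(|\zeta|^{-3/2})\big).
\]
With \eqref{eq:m} and the continuity of $f$, this is hypothesis (ii).

Hence $f=0$ for large $|\zeta|$, and by \eqref{eq:dX} the function $X$ is then independent of $\zeta$. Letting $\zeta\to\infty$ along $V_j$ gives $X=C_j$ on $B$ for each $j$. So $C_j=C_1=0$, and $N_j=0$ by \eqref{eq:NC}. The increments $(Jg)_b$ of $N$ therefore vanish, and $g=0$.
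\end{proof}

The next lemma does not involve the potential. It recovers $G_k$ from $\cK$ at large times. For $k\in\Omega$, let $v=v(k)$ solve
\[
k^2v-\eps\overline v=-k^2\omega'(k).
\]
The solution is unique and continuous in $k$, because $|k|^2>|\eps|$. Then $\pm k$ are critical points of the odd function
\[
\varphi_k(\zeta)=\ell(\zeta,v(k))+\omega(\zeta),
\]
and $\theta=T\varphi_k$ when $z=Tv(k)$. Put $h(k)=\re\varphi_k(k)$.

\begin{lemma}\label{lem:limit}
Each $k_0\in\Omega$ is the center of a disc $O\subset\Omega$ on which admissible pairs $\gamma_1(k),\gamma_2(k)$ can be chosen with the following properties. Form $\cK$ with this pair and with $z=Tv(k)$, and set
\[
\cK(k,T)=\Lambda\cK\Lambda,\qquad\Lambda=\operatorname{diag}\big(e^{-Th(k)},e^{Th(k)}\big).
\]
Then $\cK(k,T)$ is norm-continuous in $k$ for each $T$, and for each $k\in O$
\[
\lim_{T\to\infty}\cK(k,T)=\begin{pmatrix}0&G_{-k}\\-G_k&0\end{pmatrix}
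\]
in norm.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{k_0}$. The critical points $\pm k_0$ are nondegenerate. This is clear if $\eps=0$. Otherwise $\varphi(\eps/\overline\zeta)=\overline{\varphi(\zeta)}$, and $\zeta^4\varphi'(\zeta)$ is a cubic polynomial in $\zeta^2$. If $k_0^2$ were a double root, then $\eps^2/\overline k_0^{\,2}$ would be a second double root, which is impossible.

We claim that every component $W$ of a set $\{\zeta\in\Omega:\re\varphi<\tau\}$ is unbounded. If not, the harmonic function $\re\varphi$ attains its minimum over $\overline W$ at a point $p\in\partial\Omega$, and $W$ contains all points of $\Omega$ near $p$. If $\eps=0$, then $p=0$ is a local minimum in the plane, which is impossible. The same holds if $\eps>0$, since $\re\varphi$ is invariant under reflection in $\partial\Omega$. If $\eps<0$, then $\re\varphi=0$ on $\partial\Omega$. So the minimum is $0$, $\tau>0$, and $W$ contains a thin annulus. But the odd function $\re\varphi$ takes negative values on that annulus. This proves the claim.

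A distant point of $W$ can be joined within $W$ to one of the $V_j$ by a circular arc, and the rest of that ray lies in $W$. Take a short segment centered at $k_0$ in the direction of steepest descent. By the claim, both of its ends can be continued to the rays $V_j$ within $\{\re\varphi<h(k_0)\}$. This gives $\gamma_1$. The same construction at $-k_0$ gives $\gamma_2$. After moving vertices slightly, $\gamma_a$ and $-\gamma_a$ cross transversally and away from vertices. For $k$ near $k_0$, translate the two central segments so that they are centered at $\pm k$, and keep the other vertices fixed.

Write $h_1=h(k)$ and $h_2=-h(k)$. If $O$ is small, then for $k\in O$
\begin{equation}\label{eq:descent}
\re\varphi_k<h_1\ \text{ on }\gamma_1\setminus\{k\},\qquad\re\varphi_k<h_2\ \text{ on }\gamma_2\setminus\{-k\}.
\end{equation}
Since $\varphi_k$ is odd, $\re\varphi_k>h_1$ on $(-\gamma_2)\setminus\{k\}$. Thus $\gamma_1$ and $-\gamma_2$ meet only at $k$, and they are perpendicular there. We orient the paths so that $s_k=1$. The pair is then admissible.

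All crossings remain transversal and move continuously with $k$. The integrands in \eqref{eq:K} are therefore uniformly integrable, and continuity in $k$ follows.

The entries of $\cK(k,T)$ are $e^{-T(h_a+h_b)}\cK_{ba}$. By \eqref{eq:descent} and dominated convergence, the double integrals contribute kernels that tend to zero uniformly on $B\times B$. For $a\ne b$ the crossing terms are $G_{-k}$ and $-G_k$. If $\gamma_a$ meets $-\gamma_a$ at $p$, then $0=\re\varphi_k(p)+\re\varphi_k(-p)<2h_a$. So the diagonal crossing terms, when present, carry a factor $e^{-2Th_a}$ that tends to $0$.
\end{proof}

It remains to see that exceptional points generically come with a change of sign.

\begin{lemma}\label{lem:dense}
If $D(k)=0$ for some $k\neq0$, there is a real $w\in C_0^\infty(B)$ such that the determinant of $q_0+sw$ is negative at $k$ for all small $s>0$.
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_n$ and $\chi_1,\dots,\chi_n$ be real bases of the kernels of $I+G_kq_0$ and $I+G_{-k}q_0$. The functions $q_0\chi_i$ span the kernel of the transpose of $I+G_kq_0$, and
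\[
\langle q_0\chi_i,G_kw\phi_j\rangle=-\int w\chi_i\phi_j .
\]
Taking a Schur complement, we find that the determinant of $q_0+sw$ at $k$ is
\[
c\,s^n\det\Big(\int w\chi_i\phi_j\Big)+O(s^{n+1}),
\]
where $c\neq0$ does not depend on $w$.

The $\phi_j$ and $\chi_i$ solve $(-\Delta+q_0-E)\phi=0$ in $B$. By unique continuation, each family is linearly independent on every open subset of $B$. So each of the conditions $\det(\phi_j(x_l))\ne0$ and $\det(\chi_i(x_l))\neq0$ holds on an open dense set of $(x_1,\dots,x_n)\in B^n$. Choose points satisfying both, and let $w$ approximate $\pm\delta_{x_1}+\delta_{x_2}+\dots+\delta_{x_n}$. One choice of sign makes the leading coefficient negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $q_0$ is of indefinite type and that $T_+=\infty$. The analytic function $D$ takes both signs, and its zero set has no interior. The closures of $\{D>0\}$ and $\{D<0\}$ cover the connected set $\Omega$, so they have a common point $k_0\in\Omega$. Choose $k_+$ and $k_-$ in the disc $O$ of Lemma \ref{lem:limit} with $D(k_+)>0>D(k_-)$.

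Since $\Lambda J\Lambda=J$, Lemma \ref{lem:inv} shows that $J+q_0\cK(k,T)$ is invertible for all $k\in O$ and $T>0$. Let $\cK_\pm$ be the limits of $\cK(k_\pm,T)$. The operators $J+q_0\cK_\pm$ are invertible, because $D(-k_\pm)=D(k_\pm)\ne0$.

Fix $T$ large. Join $\cK_+$ to $\cK(k_+,T)$ by a segment, let $k$ run from $k_+$ to $k_-$ in $O$, and join $\cK(k_-,T)$ to $\cK_-$ by a segment. This family satisfies the hypotheses of Lemma \ref{lem:pf}. So $D(k_+)$ and $D(k_-)$ have the same sign, a contradiction. Hence $T_+<\infty$.

The function $q(-x,-t)$ also solves \eqref{eq:NV}, and $q_0(-x)$ has the same determinant as $q_0$. Hence $T_-<\infty$. Openness follows from the continuity of $D(k)$ in $q_0$, and density from Lemma \ref{lem:dense}.
\end{proof}

\section{Negative energy and exceptional circles}\label{sec:ex}

\subsection{The threshold at negative energy}
Let $E<0$. The form $\re(e^{\ell}d\zeta/\zeta)$ vanishes on the circle $\partial\Omega$. For $k\in\partial\Omega$ we may therefore integrate \eqref{eq:G} radially from $-\sqrt\eps\,\overline x/|x|$, which gives
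\[
G_k(x)=\frac1{2\pi}K_0\big(\sqrt{-E}\,|x|\big).
\]
This is the kernel of $(-\Delta-E)^{-1}$. By the Birman--Schwinger principle, $D$ vanishes on $\partial\Omega$ exactly when $E$ is an eigenvalue of $-\Delta+q_0$. Otherwise
\begin{equation}\label{eq:BS}
\operatorname{sgn}D=(-1)^{n}\quad\text{on }\partial\Omega,
\end{equation}
where $n$ is the number of eigenvalues below $E$.

Where $D\ne0$, differentiation using \eqref{eq:dG} yields the familiar identities (compare \cite{Novikov,Grinevich})
\begin{gather}
\partial_{\overline k}\psi=\mathbf r(k)\overline\psi,\qquad\mathbf r(k)=\frac1{4\pi\overline k}\int e^{-\overline\ell}q_0\psi,\label{eq:dbar}\\
\partial_k\log|D|=-\frac1{4\pi k}\int(e^{-\ell}\psi-1)q_0,\qquad\partial_{\overline k}\partial_k\log|D|=-|\mathbf r|^2 .\label{eq:super}
\end{gather}
By Lemma \ref{lem:cgo}(b) and integration by parts, $\mathbf r$ decreases rapidly as $k\to\infty$.

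\begin{lemma}\label{lem:reg}
Let $E<0$. Then $D$ has no zero in $\overline\Omega$ if and only if $E_0>E$. In that case the spatial derivatives of $q$ of all orders, and those of $u$ of positive order, are bounded on $\R^2\times[0,T_+)$.
\end{lemma}

\begin{proof}
Suppose that $E_0>E$, and let $D_s$ be the determinant of $sq_0$ for $0\le s\le1$. The spectrum of $-\Delta+sq_0$ lies above $E$. By \eqref{eq:BS} and compactness, $D_s\ge c$ on $\partial\Omega$ for some $c\in(0,1]$. Also $D_s\to1$ at infinity, uniformly in $s$. So the set of $s$ for which $D_s>0$ on $\overline\Omega$ is open and contains $0$. For such $s$, the function $\log D_s$ is superharmonic by \eqref{eq:super}, and hence $D_s\ge c$ on $\overline\Omega$. The set is therefore closed, and it contains $1$.

Now suppose that $D$ has no zero in $\overline\Omega$. Then $\psi(x,k)$ is defined for $k\in\overline\Omega$, and is real for $k\in\partial\Omega$. The flow $U(t)$ preserves this reality and the equation \eqref{eq:dbar}. With $\vartheta=\ell(k,x)+t\omega(k)$, the function $\mu=e^{-\vartheta}\psi(x,k,t)$ is thus real on $\partial\Omega$ and satisfies
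\[
\partial_{\overline k}\mu=\mathbf r\,e^{\overline\vartheta-\vartheta}\,\overline\mu .
\]
Extend it to $\C\setminus\{0\}$ by $\mu(\eps/\overline k)=\overline{\mu(k)}$.

Let $\nu=\partial_x^\alpha\mu$. We can write $\partial_{\overline k}\nu=\sigma\nu+H$ with measurable $\sigma$ and $H$, where on $\Omega$
\[
|\sigma|\le|\mathbf r|,\qquad|H|\le C_\alpha|\mathbf r|(1+|k|)^{|\alpha|}\max_{|\alpha'|<|\alpha|}\sup|\partial_x^{\alpha'}\mu| ,
\]
and $H=0$ if $\alpha=0$. The reflected coefficients are bounded near $0$, because $\mathbf r$ decreases rapidly. Let $\cC$ be the Cauchy transform, which inverts $\partial_{\overline k}$. Liouville's theorem gives
\[
\nu=e^{\cC\sigma}\big(\nu(\infty)+\cC(e^{-\cC\sigma}H)\big),
\]
where $\nu(\infty)$ is $1$ for $\alpha=0$ and $0$ otherwise, by Lemma \ref{lem:cgo}(b).

Taking $\alpha=0$, we see that $\mu$ never vanishes. So for $k\in\partial\Omega$ the function $\psi(\cdot,k)$ is a real solution without zeros, and $E_0\ge E$. Since $E$ is not an eigenvalue, $E_0>E$.

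By induction on $|\alpha|$, each $\partial_x^\alpha\mu$ is bounded independently of $x$, $k$ and $t$. The function
\[
a=\lim_{k\to\infty}k(\mu-1)=\frac1\pi\int_\C\partial_{\overline k}\mu\,dA(k)
\]
therefore has uniformly bounded $x$-derivatives of all orders, and the limit commutes with these derivatives. Let $k\to\infty$ in
\[
4\big(\partial\dbar\mu+k\dbar\mu+\eps k^{-1}\partial\mu\big)=q\mu .
\]
We obtain $q=4\dbar a$. At each time $u-4\partial a$ is then bounded and entire, hence constant. The stated bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Write \eqref{eq:NV} as
\begin{equation}\label{eq:transport}
q_t=\mathcal Lq-\operatorname{div}(\mathbf uq),\qquad\mathbf u=\tfrac34(\re u,\im u),
\end{equation}
where $\mathcal L$ is a skew-adjoint Fourier multiplier. If $E_0>E$, Lemma \ref{lem:reg} bounds all derivatives of $\mathbf u$ of positive order. The energy estimate for \eqref{eq:transport} then gives $\|q(t)\|_{H^s}\le e^{C_st}\|q_0\|_{H^s}$ for every integer $s\ge0$. Hence $T_+=\infty$, and $T_-=\infty$ by reflection. This proves (1).

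In case (2), $D<0$ near $\partial\Omega$ by \eqref{eq:BS}, and Theorem \ref{thm:main} applies. By Lemma \ref{lem:reg}, $E_0\le E$ exactly when $D$ has a zero in $\overline\Omega$. So (3) follows from Lemma \ref{lem:dense} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Perturbations of conductivity-type potentials}
The following computation is that of \cite{MPS}, carried out on the disc rather than on its boundary and with an energy included.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $G^0(x)=-\frac1{2\pi}\log|x|$. For $|\eps|\le|k|^2\le1$ and bounded $x$, we have $|e^{\eps\overline x/\zeta}-1|\le C|k|^2/|\zeta|$ on a descent ray. Thus the factor $e^{\eps\overline x/\zeta}$ changes \eqref{eq:G} by $O(|k|)$. The expansion of the exponential integral now gives
\begin{equation}\label{eq:split}
G_k(x)=G^0(x)+\tau(k)+O(|k|),\qquad\tau(k)=-\frac{\log|k|+c_0}{2\pi},
\end{equation}
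where $c_0$ is Euler's constant.

The operator $I+G^0q_c$ is invertible. Indeed, an element $\phi$ of its kernel extends to a solution of $(-\Delta+q_c)\phi=0$ that equals $b\log|x|+O(1/|x|)$ at infinity. Green's identity with $\psi_c$ gives $b=0$. The maximum principle for $\operatorname{div}(\psi_c^2\nabla(\phi/\psi_c))=0$ then gives $\phi=0$.

Write $q_\lambda=q_c+\lambda w$. Since $(I+G^0q_c)\psi_c=1$, the function
\[
e(\lambda)=\int q_\lambda\,(I+G^0q_\lambda)^{-1}1
\]
satisfies $e(0)=\int\Delta\psi_c=0$ and $e'(0)=\int w\psi_c^2=\kappa$. The constant $\tau(k)$ in \eqref{eq:split} acts as an operator of rank one. Factoring it out, we find that for small $\lambda$ and $k$ the determinant of $q_\lambda$ is the product of a nonzero factor of fixed sign and
\[
1+\tau(k)\big(e(\lambda)+O(|k|)\big).
\]

Take $|k|=e^{c'/\lambda}$ with $0<c'\le c/2$. Then $|k|^2\ge|E|$, so $k\in\Omega$ and \eqref{eq:split} applies. As $\lambda\uparrow0$ the last expression tends to $1-c'\kappa/2\pi$, uniformly in $E$. The limit is positive for $c'=\pi/\kappa$ and negative for $c'=c/2$. So $D$ changes sign.

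For the final assertion, take $\psi_c=1$ and choose the origin at the center of $B$. If $q$ solves \eqref{eq:NV} at energy $\delta^2E$, then $\delta^{-2}q(x/\delta,t/\delta^3)$ solves it at energy $E$. For small $\lambda<0$ and then small $\delta>0$, the solution with data $\lambda\delta^{-2}w(x/\delta)$ therefore blows up. These data have $L^1$ norm $|\lambda|\,\|w\|_{L^1}$.
\end{proof}

\section{Discussion}\label{sec:disc}

\noindent
At every energy, a change of sign of the Faddeev determinant forces the NV solution to break down, and this property is stable under small perturbations of the data in $C_0^\infty(B)$. For $E<0$ the question of global existence is thereby decided for an open dense set of data in $C_0^\infty(B)$, with the ground state as the dividing line.

Several questions remain. The criterion says nothing when $D$ has zeros but is nonnegative, and the borderline case $E_0=E$ is not decided here. For $E>0$ we have not shown that $D>0$ implies global existence. The proof of Lemma \ref{lem:inv} uses the compact support of $q_0$, and we do not treat general Schwartz data. Finally, the argument is indirect and gives neither the rate nor the profile of the blow-up.

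\appendix

\section{CGO solutions along the flow}\label{app:cgo}

\begin{proof}[Proof of Lemma \ref{lem:cgo}]
We first show that $q$ retains some decay. The operator $\mathcal L$ in \eqref{eq:transport} has symbol $ip(\xi)$, where $p$ is real and is the sum of a cubic polynomial and a function homogeneous of degree one. So $|\nabla p|\le C(1+|\xi|^2)$. For $y\in\R^2$ with $0<|y|\le1$, put $f=|y|^{-1}(e^{iy\cdot x}-1)q$. Then $f$ solves \eqref{eq:transport}, with the same $\mathbf u$, up to the source term
\[
|y|^{-1}[e^{iy\cdot x},\mathcal L]q+i|y|^{-1}(y\cdot\mathbf u)e^{iy\cdot x}q .
\]
This term is bounded in $L^2$ uniformly in $y$ and $t$. The energy estimate bounds $\|f(t)\|_{L^2}$ uniformly, and letting $y\to0$ gives $|x|q\in L^\infty([0,T];L^2)$.

Integration by parts shows that
\[
\int\langle x\rangle|\partial^\alpha q|^2\le C\|\langle x\rangle q\|_{L^2}\|q\|_{H^{2|\alpha|}} .
\]
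The same holds for differences $q(t)-q(t')$. Since $\langle x\rangle^{-1/2}\in L^6$, every $\partial^\alpha q$ is continuous in $t$ with values in $L^{3/2}\cap L^3$. By \eqref{eq:NV} and the $L^p$ boundedness of the Beurling transform, it is $C^1$ in $t$ with values in this space.

Let $g_k=e^{-\ell(k,\cdot)}G_k$ and $\mathcal T\nu=g_k*(q\nu)$. By \eqref{eq:Gbound} with $\delta=1$, the operator $\mathcal T$ maps bounded functions into the space $C_0$ of continuous functions vanishing at infinity, with norm at most $C/|k|$. Choose $K$ so that this norm is at most $1/2$ for $|k|\ge K$. At $t=0$ this gives $D(k)\ne0$.

In (a), put $\nu=e^{-\ell}P$. Then $\nu+\mathcal T\nu$ belongs to $C_0$ and is annihilated by $\partial\dbar+k\dbar+\eps k^{-1}\partial$. The real zeros of the symbol of this operator lie on both a line and a circle, so there are at most two. A function in $C_0$ whose Fourier transform has finite support is zero. So $\nu+\mathcal T\nu=0$, and $\nu=0$.

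For (b), define $\mu=(I+\mathcal T)^{-1}1$. Differentiating $\mu+g_k*(q\mu)=1$ in $x$ and $t$, we see that $\partial_x^\alpha(\mu-1)$ and $\partial_x^\alpha\mu_t$ belong to $C_0$, and that the former is $O(1/|k|)$. The function $P=e^{\ell+t\omega}\mu$ solves $LP=0$. By \eqref{eq:Lax}, so does $P_t-AP$. Since $u\in C_0$, we have $e^{-\ell}(P_t-AP)\in C_0$, and (a) gives $P_t=AP$. The uniqueness in Lemma \ref{lem:flow} shows that $P=\psi(\cdot,k,t)$.
\end{proof}

\section{The sign of the Pfaffian}\label{app:pf}

\begin{proof}[Proof of Lemma \ref{lem:pf}]
Let $\Pi$ run through finite-rank orthogonal projections on $L^2(B;\R)$ that increase to the identity. Let $Q=\Pi q_0\Pi+\delta\Pi$, where $\delta\to0$ is chosen so that $Q$ is invertible on the range of $\Pi$. By compactness, $Q\Pi\cK_s\Pi\to q_0\cK_s$ in norm, uniformly in $s$. Also $Q\Pi A_j\Pi\to q_0A_j$ in the Hilbert--Schmidt norm.

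For $\Pi$ large, the real skew-symmetric matrix
\[
Q^{-1}J+\Pi\cK_s\Pi=Q^{-1}(J+Q\Pi\cK_s\Pi)
\]
is therefore invertible for all $s$, and its Pfaffian has constant sign. At $s=j$ this Pfaffian is $\pm\det(Q^{-1}+\Pi A_j\Pi)$, where the sign depends only on the rank of $\Pi$. So the numbers $\det(I+Q\Pi A_j\Pi)$, $j=0,1$, have the same sign. The same is true of the regularized determinants, which differ from them by positive factors. These converge to ${\det}_2(I+q_0A_j)$, and the limits are nonzero because $J+q_0\cK_j$ is invertible.
\end{proof}

\end{document}
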